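# The gap between monotone and a priori complexity: logarithmic in complexity, sublogarithmic in length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the difference between the monotone complexity $Km(x)$ and the a priori complexity $KM(x)$ of a binary string. The known bounds, due to Gács and Day, are doubly logarithmic from below and logarithmic from above. We prove that the largest difference among strings with $KM(x)\le k$ is $\log k\pm O(\log\log k)$. We also prove that the difference is $O(\sqrt{\log n\,\log\log n})$ for all strings of length $n$. Thus the classical upper bound is asymptotically tight in terms of complexity, but not in terms of length.

## 1. Introduction

Strings are binary, $x\preceq y$ means that $x$ is a prefix of $y$, and $\log$ is to base 2.

A *semimeasure* is a nonnegative function with $a(\varepsilon)\le1$ and $a(x)\ge a(x0)+a(x1)$. Let $M$ be a lower semicomputable semimeasure that is maximal up to a constant factor, and put $KM=-\log M$.

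A *monotone machine* is a c.e. set of pairs $(p,x)$ in which comparable programs $p$ have comparable outputs $x$. For an optimal machine, $Km(x)$ is the least length of a program whose output extends $x$. Put
$$\operatorname{gap}(x)=Km(x)-KM(x).$$
This is the loss from using only the shortest program for $x$ instead of all programs.

### Previous results

Levin [4] conjectured that the gap is bounded. Gács [2] refuted this. He also showed that over an infinite alphabet the gap can be logarithmic in the length (see also [3]). For binary strings, the best bounds I know of are as follows.

* **Upper bound.** $\operatorname{gap}(x)\le \min\{K(|x|),K(\lceil KM(x)\rceil)\}+O(1)$, where $K$ is prefix complexity [2, 7]. Logarithmic bounds go back to [8].
* **Lower bound.** Day [1] proved that, for every $c<1$, infinitely many $x$ have $\operatorname{gap}(x)\ge c\log\log|x|$. The version in [7, Ch. 5] is $\log\log|x|-O(\log\log\log|x|)$.

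These bounds are exponentially far apart, whether they are expressed through $|x|$ or through $KM(x)$.

### New results

**Theorem 1.**
$$\sup\{\operatorname{gap}(x):KM(x)\le k\}=\log k\pm O(\log\log k).$$
Moreover, $\operatorname{gap}(x)-\log(KM(x)+2)$ is unbounded above.

**Theorem 2.** Every binary string $x$ of length $n\ge4$ satisfies
$$Km(x)\le KM(x)+O\big(\sqrt{\log n\,\log\log n}\big).$$

Theorem 1 determines the asymptotic size of the gap in terms of complexity. Its proof also gives a short proof of the Gács–Day theorem.

Theorem 2 shows that Gács's logarithmic lower bound fails for the binary alphabet. Equivalently, a single program always carries an $n^{-o(1)}$ fraction of $M(x)$. I do not determine the exact order in terms of length, which now lies between $\log\log n$ and $\sqrt{\log n\log\log n}$.

### Sources of the method

Our allocator resembles the construction, due to Levin and developed independently by Schubert [6, Theorems 12 and 13], that turns a semimeasure into a machine by assigning nested intervals to strings as their weights grow. Schubert asks whether a single interval can always carry a constant fraction of the weight, which is essentially the question Gács answered. He does not consider the growth rate of the loss.

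Treating interval assignment as a game, and gaining a fixed amount at each level of a recursion, are ideas of Gács and Day. Section 2 combines them with the binary-search adversary familiar from online learning of thresholds [5]. The upper bound uses Kraft–Chaitin allocation and an entropy telescoping argument.

## 2. Proof of Theorem 1

The idea is to postpone a decision. We first see which programs the machine gives to various subtrees. Only then do we decide which of those subtrees lie below the string $x$.

**Lemma 3.** Let $g:\mathbb N\to\mathbb N$ be computable. Put $k_0=0$ and $k_{i+1}=k_i+g(k_i)+3$. Suppose $r$ is the least integer with $\sum_{i<r}2^{-g(k_i)-1}>1$. Uniformly in $g$, one can enumerate a semimeasure $a$ such that, for some $x$ and some $i<r$,
$$a(x)\ge2^{-k_i-1}\qquad\text{and}\qquad Km(x)>k_i+g(k_i).$$

*Proof.* Let $A(v)$ be the set of infinite sequences that begin with a program whose output extends $v$. These sets are effectively open. They shrink as $v$ is extended, and are disjoint for incomparable $v$. Put
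$$w_i=2^{-k_i},\qquad \beta_i=2^{-k_i-g(k_i)}=8w_{i+1},\qquad \rho_i=\sum_{i\le j<r}\frac{\beta_j}{2w_j}\le2 .$$

We define procedures $P_i(v)$ that place point masses of total at most $w_i$ on extensions of $v$. If $P_i(v)$ terminates, it has placed exactly $w_i$, and it returns a clopen subset of $A(v)$ of measure $\rho_iw_i$.

The procedure $P_r(v)$ places mass $w_r$ at $v$ and returns $\emptyset$.

For $i<r$, let $m=w_i/w_{i+1}$. The procedure $P_i(v)$ performs $m$ steps of binary search in $\{1,\dots,2^m-1\}$. At each step it takes the midpoint $p$ of the current range and runs $P_{i+1}(v0^p1)$, obtaining a set $F_p$. It *rejects* $p$ if some cylinder of measure $\beta_i$

* is disjoint from all previously rejected sets, and
* is more than half covered by $F_p$ together with the previously accepted sets.

Otherwise it *accepts* $p$. After a rejection the search continues among larger numbers, and after an acceptance among smaller ones. Thus every rejected number is smaller than every accepted number.

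The rule maintains this invariant: a cylinder of measure $\beta_i$ that misses all rejected sets is at most half covered by accepted sets. Consequently, a cylinder that causes the rejection of $p$ meets $F_p$, and cannot cause another rejection. The sets $F_p$ are disjoint and have total measure $m\rho_{i+1}w_{i+1}\le m\beta_i/4$. Hence there are at most $m/2$ rejections.

Let $p^*$ be the least accepted number, and put $x=v0^{p^*}$. The extensions of $x$ carry mass at least $w_i/2$, and $A(x)$ misses all rejected sets.

The procedure now waits until it sees that $Km(x)\le k_i+g(k_i)$. This supplies a cylinder $C\subseteq A(x)$ of measure $\beta_i$. By the invariant, $C\cup\bigcup_pF_p$ has measure at least
$$\rho_{i+1}w_i+\beta_i/2=\rho_iw_i.$$
The procedure returns a clopen subset of exactly this measure.

Run $P_0(\varepsilon)$, and let $a(x)$ be the mass placed on extensions of $x$. Since $\rho_0w_0>1$, the run cannot terminate. Some procedure therefore waits forever, and its string $x$ is as required. ∎

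Apply Lemma 3 to the constant functions $g=j$, and mix the resulting semimeasures with weights proportional to $j^{-2}$. Here $r=2^{j+1}+1$, so we obtain strings $x_j$ with
$$KM(x_j)=O(j2^j),\qquad \operatorname{gap}(x_j)\ge j-O(\log j).$$
Taking $j=\log k-\log\log k-O(1)$ proves the lower bound. Also $|x_j|\le r2^{2^{j+3}}$, which recovers the Gács–Day bound.

Next take $g(k)=j+\lceil\log(k+2)\rceil$. For fixed $j$ we have $k_i=O(i\log i)$, so the series in Lemma 3 diverges and $r$ exists. The same mixture gives strings with
$$\operatorname{gap}(x)-\log(KM(x)+2)\ge j-O(\log j).$$

The matching upper bound is classical. The c.e. tree $\{x:M(x)>2^{-k}\}$ has at most $2^k$ leaves at every stage, so it can be covered online by $2^k$ growing chains. Describe $x$ by a self-delimiting code for $k$ followed by the $k$-bit number of a chain. This proves Theorem 1. ∎

## 3. The allocation game

From now on $n=2^\ell$ is sufficiently large, and
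$$N=4^n,\qquad R=n^6,\qquad G=6\ell .$$
A *node* is a string of length less than $n$. Its *depth* is its length.

At most $N$ *particles* enter at the root and move down the tree, one edge at a time. Each arrival at a node is a *visit*. The *weight* $a(x)$ is the number of visits to $x$ so far. The $r$-th visit to a node has *rank* $r$.

Particles leave each node in their order of arrival. Therefore **the ranks of a particle's successive visits never increase**.

An allocator has an array of memory units. Each unit has a label, initially the empty string, and a label may only be replaced by an extension. An interval of units *serves* $x$ if all its labels extend $x$. Once this holds, it holds forever.

**Proposition 4.** For some $H=2^{O(\sqrt{\ell\log\ell})}$ there is an online allocator, computable uniformly in $n$, that uses $HN$ units and serves every $x$ with $a(x)\ge R^3$ by an interval of length at least $a(x)/H$.

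*Proof of Theorem 2 from Proposition 4.* Choose computable nondecreasing rational approximations $M_t$ to $M$ that are semimeasures [6, Lemma 1]. The integer functions $\lfloor NM_t\rfloor$ also satisfy the semimeasure inequality. Their increments can therefore be realized by particle moves, working from the root down. Since $M(x)=\Omega(2^{-|x|})$, eventually $a(x)\ge NM(x)/2\ge R^3$ for every node $x$.

Give the memory units binary addresses of length $\lceil\log HN\rceil$. Let $\hat\ell$ be a self-delimiting code for $\ell$. Enumerate $(\hat\ell q,x)$ whenever all units with addresses extending $q$ have labels extending $x$. This is a monotone machine, because comparable programs share a unit.

An interval of length $\lambda$ contains an aligned dyadic block of length at least $\lambda/4$. Hence
$$Km(x)\le KM(x)+2\log H+O(\log\ell).$$
Take $n$ to be the least power of two exceeding $|x|$. ∎

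We use Kraft–Chaitin allocation in the following standard form. Let $P$ be a power of two. Requests for intervals of power-of-two lengths at most $P$ can be met online from pages of length $P$, taking new pages only when needed, so that the unused space is always less than $P$. One splits the smallest adequate free block, which keeps the free blocks of distinct lengths.

**Plan.** Memory is handed down from heavy nodes to light nodes, with very little loss at each step. Before handing it down, we arrange it into intervals that serve the nodes in between. Section 4 shows how to do this cheaply for nodes whose visits are spread over time. Section 5 uses several time scales and shows that almost every node can be served at one of them. The remaining nodes receive memory directly.

## 4. Two local algorithms

Fix a node $y$ and a power of two $\pi$. All nodes visited in this section extend $y$.

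A *slot* is an interval of $\pi$ units. A local algorithm may request *areas*. An area is an interval of slots, of power-of-two length, initially labelled $y$. Lengths are always measured in units.

The algorithm may *sell* a slot to a node $c$, labelling it $c$. The price is $\pi$ *coins*, paid at $c$, and the slot is handed over when the first coin is paid. Every coin goes toward some slot, so the number of coins paid is at most the total length of the areas. The algorithm may also *discard* a slot, relabelling it and never using it again.

A slot is *wasted* if it is discarded, or sold but not fully paid for.

### 4.1 The sharing algorithm

A *run* is a sequence of visits along a downward path. It may begin and end anywhere. Time is divided into at most $R^5$ consecutive *epochs*, and each run lies within one epoch. Visits and ends of epochs are revealed online. Different runs may interleave.

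**Lemma 5.** There is an online algorithm with the following properties.

**(a)** After $\nu$ runs have begun, the areas have total length at most $\ell^{17}\nu$, and at most an $n^{-2}$ fraction of this is wasted. No area is longer than the largest number of visits to a node. Each visit pays at most $\ell^6$ coins, at the visited node. Slots neither sold nor discarded keep the label $y$.

**(b)** Suppose that $x$ receives $3m$ visits, and no epoch contains more than $m/\ell^7$ of them. Suppose that, by the last of them, at most $m/(n^4\pi)$ extensions of $x$ at any one depth have been visited. Then by that time $x$ is served by an interval of length at least $m/\ell^9$.

*Proof.* Put
$$\eta=\ell^{-7},\qquad\alpha=\ell^{-6},\qquad L=\ell^4,\qquad\gamma=1/(15\ell^2).$$

**Bands and marks.** For $0\le i\le\ell$, divide the depths $0,\dots,n-1$ into consecutive *bands* of $n/2^i$ depths. These are the bands of *level* $i$. A band of positive level is half of its *parent* band.

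Nodes at the first depth of a band are its *tops*, and nodes at its last depth are its *cells*. A run *traverses* the band if it visits a top and a cell. For a node $v$ in a given band, let $f_v(t)$ count the runs in the first $t$ epochs that traverse the band and visit $v$.

A cell $c$ below a top $u$ is *skewed* at time $t$ if $f_c(t)>0$ and
$$\left|\frac{f_c(t')}{f_c(t)}-\frac{f_u(t')}{f_u(t)}\right|>\eta\quad\text{for some }t'\le t .$$
At the end of epoch $t$, permanently *mark* the following runs in each band:

* all runs that have visited the band without traversing it;
* all runs counted by $f_c(t)$, for each cell $c$ that is skewed at time $t$.

At level $\ell$ tops and cells coincide, so nothing is marked.

A *template* for a band is a run that traverses it and is marked in the parent band. At level 0, every traversing run is a template.

**Requesting areas.** A *checkpoint* of a top $u$ is an epoch end at which $f_u$ is positive and at least $1+\alpha$ times its value at the previous checkpoint, if any. At a checkpoint $t$, call a template through $u$ *recent* if $f_u$ exceeded $\eta f_u(t)$ at the end of the template's epoch.

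For each cell $c\succeq u$, let $\mu(c)$ count the recent templates through $c$. Put
$$z_c=\left\lfloor\frac{\alpha\mu(c)}{16\pi}\right\rfloor,$$
but replace $z_c$ by 0 if it is less than $n^3$. If $\sum_c z_c>0$, request an area of length $\pi\sum_cz_c$, rounded up to a power of two. Allot $z_c$ consecutive slots to each cell, in lexicographic order. Allotment does not change labels.

For $v\succeq u$ in the band, the slots allotted to cells extending $v$ form an interval $J_v$. Let $z(v)$ be their number.

**Filling an area.** The area is filled during the next $L$ *rounds*, a round being the period between consecutive checkpoints of $u$. At the start of round $r$, give each cell with $z_c>0$ the capacity
$$h_r(c)=\lceil(1-\gamma)^{r-1}z_c\rceil+r-1\le2z_c .$$
Assign the unsold slots afresh, processing the nodes $v$ from the bottom up. At $v$, assign as many still unassigned unsold slots of $J_v$ as possible to cells extending $v$, within their capacities.

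During the round, each traversing run that visits $c$ pays one coin there, until the slots assigned to $c$ have been bought and paid for.

After round $L$, consider each $v$ for which

* all sold slots of $J_v$ were sold to extensions of $v$, and
* at most $(L+1)z(v)/n^3$ slots of $J_v$ remain unsold.

Discard those unsold slots, labelling each with the cell to which it was originally allotted. Then $J_v$ serves $v$.

**Proof of (a).** We first bound the number of marks at one level. For a set $S$ of runs, let
$$\Phi(S)=\min_q\sum_{P\in S}-\ln q(\text{epoch of }P),$$
where $q$ ranges over distributions on the epochs. Thus $\Phi(S)$ is $|S|$ times the entropy of the epoch of a random member of $S$. It is nonnegative, and superadditive on disjoint unions. For $S'\subseteq S$, mixing the optimal $q$ for $S'$ with the uniform distribution, with weights $1-1/n$ and $1/n$, gives
$$\Phi(S)\le\Phi(S')+\frac{2|S'|}{n}+|S\setminus S'|\ln(nR^5).\tag{1}$$

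Let $S_v$ be the set of runs so far that visit $v$ and traverse its band. For a top $u$, let $S'_u\subseteq S_u$ consist of the runs that also traverse the preceding band. Superadditivity gives
$$\sum_{\text{tops }u}\Phi(S'_u)\le\sum_{\text{cells }c}\Phi(S_c).$$
Each run lies in at most $n$ of the sets $S_u$, and in at most one of the sets $S_u\setminus S'_u$.

Let $q_v$ be the epoch distribution of $S_v$, and let $u(c)$ be the top above $c$. Summing (1), we obtain
$$\sum_c|S_c|\,\mathrm{KL}(q_c\|q_{u(c)})=\sum_u\Phi(S_u)-\sum_c\Phi(S_c)=O(\ell\nu).\tag{2}$$

Suppose $c$ was last skewed at time $t$. Condition both distributions on the first $t$ epochs. The chain rule for relative entropy and Pinsker's inequality give
$$|S_c|\,\mathrm{KL}(q_c\|q_{u(c)})\ge2\eta^2f_c(t).$$
By (2), skewed cells account for $O(\ell^{15}\nu)$ marks at this level. A run visits at most two bands of this level without traversing them, which adds at most $2\nu$ marks.

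Over all levels there are therefore $O(\ell^{16}\nu)$ pairs consisting of a band and one of its templates. A template is recent at $O(\alpha^{-1}\log\ell)$ checkpoints, and contributes at most $\alpha/8$ to the length of the area at each. The total length is $O(\ell^{16}\nu\log\ell)\le\ell^{17}\nu$.

In each area, at most an $(L+1)/n^3$ fraction is discarded. At most one slot per cell and round is underpaid, which is at most an $L/n^3$ fraction. An area requested at $u$ has length at most $f_u$. Finally, a visit pays into at most $L$ areas per level. This proves (a).

**Proof of (b).** For $0\le i\le\ell+1$, let $t_i$ be the first epoch end at which $x$ has at least $(1+i/\ell)m$ visits. The overshoot is at most $\eta m$, so all these times precede the $3m$-th visit.

Let $I_i$ be the level-$i$ band containing the depth of $x$. Call a run through $x$ *$i$-eligible* if $i=0$ or the run is marked in $I_{i-1}$. Put
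$$b_i=\frac{(2\ell-i)m}{4\ell^2}.$$
At time $t_0$ at least $b_0$ runs are 0-eligible. No run is ever $(\ell+1)$-eligible, and $b_{\ell+1}>0$. Hence, for some $i\le\ell$,

* at time $t_i$, at least $b_i$ runs are $i$-eligible;
* at time $t=t_{i+1}$, fewer than $b_{i+1}$ runs through $x$ are marked in $I_i$.

Work in $I_i$. Let $u$ be the top above $x$, and put $U=f_u(t)$. Let $\mathcal C$ consist of the cells $c\succeq x$ with $f_c(t)>0$ that are not skewed at time $t$. Put $F=\sum_{c\in\mathcal C}f_c$.

Every run through $x$ that is unmarked at time $t$ is counted by $F$. Since $b_{i+1}\le m/(2\ell)$,
$$F(t_i)\ge m/2,\qquad F(t)\le3m,\qquad F(t)-F(t_i)\ge m/(3\ell).$$
Each epoch up to $t$ adds at most $\eta m$ to $F$. Averaging over $\mathcal C$ gives $|F(t')/F(t)-f_u(t')/U|\le\eta$ for all $t'\le t$. It follows that
$$f_u(t_i)\ge U/7,\qquad U-f_u(t_i)\ge U/(10\ell),$$
and that each epoch up to $t$ adds at most $4\eta U$ to $f_u$.

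Up to time $t$, therefore, $f_u$ cannot grow by more than $2\alpha U$ without a checkpoint. So $(t_i,t]$ contains more than $L$ checkpoints. Consider the area requested at the first of them. Its $L$ rounds finish by time $t$.

At least $b_i-b_{i+1}=m/(4\ell^2)$ of its templates pass through $\mathcal C$. At most $2\eta F(t)\le6\eta m$ of these are not recent. Rounding the numbers $z_c$ loses at most $n^3+1$ slots per visited cell, and so at most $2m/(n\pi)$ slots below $x$. Consequently
$$\sum_{c\in\mathcal C}z_c\ \ge\ \frac{\alpha m}{80\ell^2\pi}\ \ge\ \gamma z(x),\tag{3}$$
where the last inequality uses $z(x)\le3\alpha m/(16\pi)$.

In each round $f_u$ grows by at least $\alpha U/7$. The number of traversing runs that visit a cell $c\in\mathcal C$ in that round is thus at least
$$(\alpha/7-2\eta)f_c(t)\ge\alpha\mu(c)/8\ge2\pi z_c .$$
So every cell of $\mathcal C$ buys all the slots assigned to it.

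Let $\kappa\le z(x)/n^3$ be the number of cells $c\succeq x$ with $z_c>0$. We claim that after $r$ rounds at most $(1-\gamma)^rz(x)+r\kappa$ slots of $J_x$ are unsold, and all the others were sold to extensions of $x$.

This holds for $r=0$. If it holds for $r-1$, the unsold slots of $J_x$ fit within the total round-$r$ capacity of the cells below $x$. The bottom-up procedure therefore assigns all of them to those cells. By (3), the number left after the round is at most
$$\sum_{c\succeq x,\ c\notin\mathcal C,\ z_c>0}h_r(c)\le(1-\gamma)^rz(x)+r\kappa .$$
This proves the claim.

Since $(1-\gamma)^L\le n^{-3}$, the final discarding step makes $J_x$ serve $x$. By (3), its length is at least $m/\ell^9$. ∎

**Capping the payments.** We need a bound on what each individual run pays. Use $G$ copies of the algorithm, and feed each run to the first copy. Once it has paid at least $2\ell^{17}$ coins in a copy, feed its later visits to the next copy as a new run. A run that passes beyond copy $G$ *overflows* and is ignored from then on.

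By (a), at most half the runs of any copy pass to the next. Thus this *capped sharing algorithm* has the following guarantees on $\nu$ runs:

* the areas have total length at most $2\ell^{17}\nu$;
* each run pays at most $3G\ell^{17}$ coins;
* at most $\nu/n^6$ runs overflow.

### 4.2 Particles that linger

Consider a group of particles located at extensions of $y$. Members may join, move down and leave, and each joins at most once. Let $\Delta\ge\pi$ be a power of two.

**Lemma 6.** There is an online algorithm that serves $x\succeq y$ by an interval of length $\Delta$ as soon as $2\Delta$ current members are at or below $x$. Its areas have length $\Delta$, and their total length is at most the number of members so far. Each member pays at most one coin, on leaving, at a node on its path of weight at least $2\Delta$. Once all members have left, all slots are sold and fully paid for.

*Proof.* Each area has a single label and is either *mobile* or *fixed*.

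Suppose that $x$ has $2\Delta$ members at or below it, and no area has a label extending $x$. If some mobile area is labelled by a prefix of $x$, relabel it $x$. Otherwise request a new mobile area and label it $x$. The labels of mobile areas remain pairwise incomparable.

When the number of members at or below the label $v$ of a mobile area falls to $\Delta$, the area becomes fixed. The next $\Delta$ members to leave from that subtree each pay one coin at $v$, buying its slots.

Consider two fixed areas with labels $v\preceq v'$. The first received its final label earlier, since otherwise the second would have prevented that labelling. It was already fixed when the second received the label $v'$, since mobile labels are incomparable. At least $\Delta$ members then left from the subtree of $v'$ before the second became fixed, and they paid off the first. Thus no member pays twice.

If all current members left, every area would become fixed and be paid off. This also proves the bound on total length. ∎

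## 5. Proof of Proposition 4

Put
$$D=\left\lceil\sqrt{\ell/\log\ell}\right\rceil,\qquad B=\lceil n^{1/D}\rceil,\qquad Q=B\ell^{21}.$$
Both $Q$ and $\ell^{10D}$ are $2^{O(\sqrt{\ell\log\ell})}=n^{o(1)}$.

Fix $\theta\in\{0,\dots,24\ell-1\}$. For $i\ge0$, define *thresholds* $\sigma_i$ and *target weights* $s_i$ by
$$\sigma_i=2^\theta R^{4i+1},\qquad s_i=R^2\sigma_i .$$
Every power of two that is at least $R^3$ is a target weight for some $\theta$. We use separate memory for each $\theta$, so it suffices to prove the following.

> **Claim.** With $O(DQN)$ units, we can serve each $x$, when its weight reaches $s_i$, by an interval of length at least $s_i/\ell^{10D+12}$.

Memory is drawn by Kraft–Chaitin allocation from a common *reserve*.

### 5.1 Hosts

Fix a threshold $\sigma$. We maintain pairwise incomparable nodes called the current *$\sigma$-hosts*. Initially the root is the only one. When the weight of a host reaches $R\sigma$, it retires and is replaced by its minimal extensions of weight less than $\sigma$. Every node of weight less than $\sigma$ has exactly one current host among its prefixes.

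A particle *reaches* $\sigma$ at its first visit of rank at most $\sigma$. It is then permanently assigned to the current $\sigma$-host on its path.

The following facts are immediate.

* A current host has weight less than $R\sigma$. Hence at most $R\sigma$ particles are ever assigned to it.
* Every proper prefix of a past or present host has weight at least $\sigma$. Hence there are at most $1+2nN/\sigma$ hosts in total.

The game has finitely many moves, so final weights are defined. Call a particle *stale* for $\sigma$ if it has rank at most $\sigma$ at a node of final weight at least $R\sigma$. There are at most $nN/(R\sigma)$ such nodes, and so at most $nN/R$ stale particles.

**Lemma 7.** The non-stale particles that visit a given node $x$ with rank at most $\sigma$ have at most two different $\sigma$-hosts.

*Proof.* Suppose they have hosts $y_1\prec y_2\prec y_3\preceq x$. Then $y_2$ retired, so its final weight is at least $R\sigma$. A particle assigned to $y_1$ reached $\sigma$ before $y_2$ was appointed, and thus while $a(y_2)<\sigma$. Whether it visits $y_2$ before or after that moment, its rank there is at most $\sigma$. So it is stale. ∎

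### 5.2 Zones and classes

For $0\le d\le D$, a *$d$-zone* is an interval of ranks
$$(\sigma',\sigma]=(\sigma_{jB^d},\sigma_{(j+1)B^d}],\qquad \sigma'<N .$$
There are at most $n$ zones for each $d$. A $d$-zone with $d\ge1$ contains at most $B$ of the $(d-1)$-zones. The *highest* $d$-zone is the one with $\sigma\ge N$. There is only one $D$-zone, and it satisfies $\sigma/R>N$.

A particle *enters* a zone when it reaches $\sigma$, and *exits* when it reaches $\sigma'$. If one move crosses several thresholds, we process them in decreasing order. The hosts of the zone are the $\sigma$-hosts. A visit is a *core visit* of the zone if its rank lies in $(R\sigma',\sigma/R]$.

For each zone, each host and each *generation* $g\in\{1,\dots,G\}$, we maintain a *stream*. This is a sequence of groups of particles, called *classes*, one of which is open at any time. The rules are as follows.

1. An entering particle joins the open first-generation class of its host. An exiting particle leaves its class.
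2. A class *closes* as soon as the number of particles that have exited from it is at least $\sigma/R$ and at least the number of its current members. A new empty class then opens in that stream.
3. The current members of a closing class leave it and join their host's open class of the next generation. If $g=G$, they join no class and are *dropped* for this zone.

Each stream has at most $R^2+1$ classes. At most half the particles of a generation pass to the next, so at most $N/n^6$ are dropped in each zone.

### 5.3 The algorithms run by a class

Let $\mathcal A$ be a class of the $d$-zone $(\sigma',\sigma]$, with host $y$. Until it closes, it runs the following local algorithms, with initial label $y$ and slot length $\pi=\sigma'/R$.

**Case $d\ge1$.** For every stream $\Sigma$ of every $(d-1)$-zone inside this zone, run the capped sharing algorithm. Its epochs are the lifetimes of the classes of $\Sigma$. The run of a particle consists of its core visits of the $d$-zone made while it belongs both to $\mathcal A$ and to a class of $\Sigma$. These visits are consecutive and lie in one epoch.

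**Case $d=0$.** Let the zone be $(\sigma_i,\sigma_{i+1}]$, and put $s=s_i$. Run two algorithms.

* Run Lemma 6 on $\mathcal A$, with $\Delta$ the largest power of two not exceeding $s/(8\ell^{10D})$.
* Run the capped sharing algorithm on replayed visits. When a particle leaves $\mathcal A$, present as one run the core visits it made as a member. The particle makes the resulting payments at that moment. End an epoch after every $s/R$ departures, which gives at most $R^4+1$ epochs.

In each zone a particle belongs to at most $G$ classes, and in each class it supplies at most $BG$ runs. Section 4 therefore gives these bounds.

* **(A)** The areas of a class have total length at most $Q/G$ times the number of its members so far. Each area has length at most $\sigma/R$.
* **(B)** In each zone a particle pays at most $Q$ coins to local algorithms. It pays only at nodes on its path whose weight exceeds $R\sigma'$.
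* **(C)** Once a class has closed, at most an $n^{-2}$ fraction of its areas is wasted. Its slots that are neither sold nor discarded still have label $y$.

### 5.4 Handing memory down

Fix $d$. Different values of $d$ use separate memory.

A host $y$ of the zone $(\sigma',\sigma]$ cuts areas and single slots from *pages* of length $\sigma/R$, labelled $y$. When one of its classes closes, the slots that are neither sold nor discarded become *free slots* of $y$.

A slot of this zone has exactly the length of a page of the next lower zone. Sold slots become such pages as follows.

Each particle has $3Q$ coins for this zone. Suppose it exits and is assigned to the $\sigma'$-host $y'$. It then pays all its remaining coins. For every $\pi$ coins paid in this way by particles with the pair of hosts $(y,y')$, the host $y$ gives one slot to $y'$. It uses a free slot if it has one, and otherwise cuts a new single slot.

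Slots sold by local algorithms to a node $c$ are kept in a pool at $c$, one pool per zone. For every $\pi$ coins paid to local algorithms at $c$ by particles now assigned to $y'$, move one slot from that pool to $y'$. The pool never runs short, because local algorithms hand over each slot with its first coin.

In both cases the slot is relabelled $y'$ and becomes a page of $y'$. This is legal. The nodes $y$, $c$ and $y'$ lie on the particle's path, and $a(y')<R\sigma'$. Proper prefixes of $y$ have weight at least $\sigma$, and $a(c)>R\sigma'$ by (B). Thus $y\preceq y'$ and $c\preceq y'$.

For each $y'$ there are at most $n$ choices of $y$ and $n$ choices of $c$, and each loses less than one page to rounding. Applying this to the next higher zone, a host of a zone $(\sigma',\sigma]$ other than the highest, with $b$ assigned particles, has received pages of total length at least
$$3Qb-2n\sigma/R.\tag{4}$$
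If it needs a page and has none, it takes one from the reserve.

**Lemma 8.** At any time, a host with $b$ assigned particles has cut memory of total length at most
$$3Qb+Qb/n^2+Q\sigma/R.$$

*Proof.* Let $\tau$ be the last moment at which the host cut a single slot, or the start if there is none. Write $b=e+v+w$. Here $e$ particles had exited by time $\tau$, another $v$ were then in the zone, and $w$ entered later.

First consider the single slots and the areas of classes closed by time $\tau$. There was no free slot at time $\tau$, so each of these slots was fully paid for or wasted. By (A)–(C), their total length is at most
$$3Qe+Qv+Qb/n^2 .$$

Now consider all other classes. For a class open at time $\tau$, the number of particles that had exited from it was at most $\sigma/R$ plus the number of its current members. These exited particles therefore account for at most $G\sigma/R+v$ memberships. The other $v+w$ particles account for at most $G(v+w)$ memberships. By (A), the areas of these classes have total length at most
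$$Q(2v+w+\sigma/R).$$
Adding the two bounds proves the lemma. ∎

Less than one page is ever left unused in pages that a host has started. By (4) and Lemma 8, a host outside the highest zone therefore takes at most
$$Qb/n^2+(Q+2n+1)\sigma/R$$
units from the reserve. Such a zone has at most $3nN/\sigma$ hosts, so it takes at most $N/n$ units in total.

In the highest zone, the root is the only host. It cuts its areas and single slots directly from the reserve, without using pages. Its areas have total length at most $QN$, and its single slots at most $3QN$.

Thus each $d$ uses at most $5QN$ units.

### 5.5 Every node is served

We add one final rule. When $a(x)$ reaches $s=s_i$, check whether $x$ is served by an interval of length at least $s/\ell^{10D+12}$. If it is not, take $s$ units from the reserve and label them $x$. It remains to show that this rule uses at most $N$ units.

Call a particle *exceptional* if, by the end of the game, it is stale for some threshold, is dropped in some zone, or has an overflowing run. The number of exceptional particles is at most
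$$\frac{n^2N}{R}+(D+1)\,n\,(1+BG^2)\frac N{n^6}\le\frac N{n^3}.$$
Let $E_x$ be the number of exceptional particles that ever visit $x$. The pairs $(x,s)$ with $E_x>s/n$ have total size at most
$$\sum_x2nE_x\le2n^2\cdot N/n^3\le N .$$
We show that the final rule is never needed for any other pair.

Fix $x$ and $s=s_i$ with $E_x\le s/n$, and consider the moment when $a(x)$ reaches $s$. Call a visit to $x$ *ordinary* if its rank lies in $(s/R,s]$ and its particle is not exceptional. At most $2s/n$ of the $s$ visits are not ordinary.

Let $Z_d$ be the $d$-zone containing $(\sigma_i,\sigma_{i+1}]$. For every $d$, each ordinary visit is a core visit of $Z_d$, made by a member of one of its classes. Put
$$m_d=\frac{s}{2\ell^{10(D-d)}}\ \ge\ \frac{s}{\sqrt n}.$$
The first class of $Z_D$ never closes, so it accounts for all ordinary visits. There are at least $m_D$ of these.

Let $d$ be least such that some class $\mathcal A$ of $Z_d$ accounts for at least $m_d$ ordinary visits. Write $Z_d=(\sigma',\sigma]$, and put
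$$\pi=\sigma'/R,\qquad m=\left\lfloor\frac{m_d}{6G^2}\right\rfloor\ge\frac{m_d}{217\ell^2}.$$
A node that has received a core visit of $Z_d$ has weight greater than $R\sigma'=R^2\pi$. At any one depth, at most $s/(R^2\pi)\le m/(n^4\pi)$ such nodes extend $x$. So the second hypothesis of Lemma 5(b) holds for every copy of the sharing algorithm run by $\mathcal A$.

**Case $d\ge1$.** By Lemma 7, the ordinary visits are distributed among at most $2G$ streams of $Z_{d-1}$. Each stream has $G$ copies of the sharing algorithm in $\mathcal A$. Some copy has therefore received at least $m_d/(2G^2)\ge3m$ visits to $x$.

Its epochs correspond to classes of $Z_{d-1}$. By the minimality of $d$, each epoch contains at most
$$m_{d-1}+2s/n\le m/\ell^7$$
of these visits. Lemma 5(b) serves $x$ by an interval of length at least $m/\ell^9$.

**Case $d=0$.** Suppose at least $m_0/2$ of the ordinary visitors from $\mathcal A$ are still members. Since $m_0/8\le\Delta\le m_0/4$, Lemma 6 serves $x$ by an interval of length at least $m_0/8$.

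Otherwise at least $m_0/2$ of them have left, and their visits have been replayed. One of the $G$ copies has received at least $m_0/(2G)\ge3m$ visits to $x$. Each epoch contains at most $s/R\le m/\ell^7$ of them. Again Lemma 5(b) gives an interval of length at least $m/\ell^9$.

In every case the length is at least
$$\frac{m_0}{217\ell^{11}}\ge\frac{s}{\ell^{10D+12}}.$$
The total memory is at most $5(D+1)QN+N$. All rules of the allocator are computable, since final weights and exceptional particles occur only in the analysis. This proves the Claim, Proposition 4 and Theorem 2. ∎
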